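\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{propo}[defi]{Proposition}
\newtheorem{lemme}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Ree}{\operatorname{Re}}

\title{Stationary increments harmonizable stable fields:\\ an exact criterion for path behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
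\maketitle

\begin{abstract}
Ayache and Boutard obtained almost sure upper estimates for the directional increments, and for the growth at infinity, of harmonizable $\alpha$-stable fields with stationary increments and a smooth spectral density. We replace these estimates by a necessary and sufficient condition. It is valid for every $\alpha\in(0,2)$, every spectral measure, increments of every order, and every candidate bound. It consists of an integrability condition, which accounts for the large terms of the LePage series, and an entropy condition, which is checked at one scale at a time.

We then make the criterion explicit for the anisotropic class of Ayache and Boutard, with its smoothness assumptions removed. This gives an integral test for the moduli of continuity and the optimal power of the logarithm in each direction. In a critical direction, for $1<\alpha<2$, this power is exactly $1$ instead of $1/\alpha+3/2+\epsilon$. At infinity, the partial derivatives grow like $(\log T)^{1-1/\alpha}$ when $1<\alpha<2$, and like $\log\log T$ when $\alpha=1$, instead of $\sqrt{\log T}$.
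\end{abstract}

\section{Introduction}

The continuity of stationary harmonizable $\alpha$-stable fields is completely understood. It is equivalent to the convergence of an entropy integral, by Marcus and Pisier \cite{MP} when $\alpha>1$ and by Talagrand \cite{T90} when $\alpha=1$, and it is automatic when $\alpha<1$. Their almost sure moduli of continuity are less well understood. A modulus has to hold at infinitely many scales simultaneously, and stable laws lack the concentration which makes this easy for Gaussian fields. The purpose of this article is to determine all such moduli.

Let $\mu$ be a measure on $\R^d\setminus\{0\}$ with $\int\min(1,\|\xi\|^\alpha)\dd\mu<\infty$. Let $M$ be a complex rotationally invariant $\alpha$-stable random measure with control measure $\mu$ (see \cite{ST}). We study the field
\begin{equation}\label{X}
X(t)=\Ree\int\big(e^{it\cdot\xi}-1\big)\dd M(\xi),\qquad t\in\R^d,
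\end{equation}
and call $\mu$ its spectral measure. Unless the contrary is stated, $0<\alpha<2$. Our general criterion assumes nothing more. The explicit results concern the following class.

\begin{defi}\label{class}
Fix $a'\in(0,1)$ and $a_1,\dots,a_d>0$, and set $f_0(\xi):=\prod_{l=1}^d(1+|\xi_l|)^{-a_l-1/\alpha}$. A measurable function $f$ belongs to $\FF$ if, for some constant $c$,
\[
|f(\xi)|\le c\|\xi\|^{-a'-d/\alpha}\ \text{ when }\|\xi\|\le1,\qquad |f(\xi)|\le cf_0(\xi)\ \text{ when }\|\xi\|>1 .
\]
The field associated with $f$ is \eqref{X} with $\dd\mu=|f|^\alpha\dd\xi$.
\end{defi}

Ayache and Boutard \cite{AB} call $f$ \emph{admissible} when it is also even and its partial derivatives, up to a certain order, satisfy analogous bounds. The function $f_0$ is admissible. Let $\Delta_h^B$ denote the mixed difference of order $b_l$ and step $h_l$ in the $l$-th variable, where $B=(b_1,\dots,b_d)$. Using wavelet series, they proved for admissible $f$ that, almost surely, on every cube,
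\begin{equation}\label{powers}
\sup_{t\in[-T,T]^d}\big|\Delta_h^BX(t)\big|\le C\prod_{l=1}^d|h_l|^{\min(a_l,b_l)}\prod_{l:\,b_l\ge a_l}\big(\log(3+|h_l|^{-1})\big)^{\gamma_l}\qquad(h\in[-T,T]^d),
\end{equation}
with $C$ random and finite. The table compares their exponents $\gamma_l$ with the optimal ones, which we obtain in Corollary~\ref{cor1}. Here $\epsilon>0$ is arbitrary, and it cannot be removed from the optimal rows.
\[
\begin{array}{ll|cccc}
&&\alpha<1&\alpha=1&1<\alpha<2&\alpha=2\\\hline
b_l>a_l&\text{\cite{AB}}&1/\alpha+\epsilon&3/2+\epsilon&1/\alpha+1/2+\epsilon&1/2\\
&\text{optimal}&1/\alpha+\epsilon&1+\epsilon&1/\alpha+\epsilon&1/2\\\hline
b_l=a_l&\text{\cite{AB}}&1/\alpha+1+\epsilon&5/2+\epsilon&1/\alpha+3/2+\epsilon&3/2\\
&\text{optimal}&1/\alpha+\epsilon&1+\epsilon&1&1
\end{array}
\]

The exponent $1/\alpha+1/2+\epsilon$ goes back to K\^ono and Maejima \cite{KM}. Bierm\'e and Lacaux \cite{BL} developed their method for anisotropic fields, an approach by maximal moments is given in \cite{PRX}, and irregularity results for admissible fields appear in Boutard's thesis \cite{B}. The closest earlier result is due to Ayache and Xiao \cite{AX}. For the harmonizable fractional stable motion ($d=1$, $f=|\xi|^{-H-1/\alpha}$, $0<H<1$) they removed the term $1/2$ and showed that the power $1/\alpha$ is optimal. Ayache and Louckx \cite{AL} obtained sharp results of this kind for multifractional fields. These two works concern particular kernels. We know of no earlier necessary and sufficient condition for a general spectral measure when $1\le\alpha<2$. When $\alpha<1$ the LePage series converges absolutely, and our criterion reduces to the classical integrability condition of \cite[Chapter 10]{ST}.

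The article is arranged as follows. Section~\ref{s2} contains the main tool, a maximal inequality for families of spectral truncations. Its proof combines the use of translation invariance in \cite{MP}, Talagrand's chaining for Bernoulli processes \cite{T14}, and the idea of bracketing from empirical process theory \cite{O}. In Section~\ref{s3} we prove the general criterion, Theorem~\ref{main}, and apply it to $\FF$. Section~\ref{s4} deals with the behaviour at infinity. Auxiliary proofs are given in two appendices.

Two limitations should be mentioned. The estimates of \cite{AB} hold on an event which does not depend on $f$, and they also cover certain wavelet components of $X$. We consider only $X$ and its derivatives, and our null sets may depend on $\mu$ and on the bound being tested. Moreover, the Gaussian case $\alpha=2$ is treated only in Theorem~\ref{explicit} and Corollary~\ref{cor1}, where classical tools suffice.

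\section{Random series representation and a maximal inequality}\label{s2}

We write $\N=\{1,2,\dots\}$, $K_T=[-T,T]^d$, and $\mathbf e_l$ for the $l$-th unit vector. The Lebesgue measure of $U$ is $|U|$, and the total mass of a measure $\nu$ is $|\nu|$. We denote by $\|G\|_T$ the supremum of $|G|$ over the rational points of $K_T$. Suprema over steps $h$ are also taken over rational points. Thus no choice of version is involved, and the restriction has no effect for continuous fields. For a random variable $Y$ we put $\|Y\|_*:=(\E|Y|^{\alpha/2})^{2/\alpha}$. In this section, the constants $c$ and those implicit in $\lesssim$ and $\asymp$ depend only on $\alpha$ and $d$. For $g\in L^\alpha(\mu)$, set
\[
Z_g(t):=\int e^{it\cdot\xi}g(\xi)\dd M(\xi).
\]

We use the following standard facts; see \cite{ST} and \cite[Chapters 4, 5 and 13]{LT}.
\begin{itemize}
\item[(F1)] Let $F\ge0$ satisfy $\int F^\alpha\dd\mu=1$. Take three independent sequences: the arrival times $\Gamma_k$ of a unit Poisson process, i.i.d.\ points $\xi_k$ with law $F^\alpha\mu$, and i.i.d.\ variables $\theta_k$ uniform on the unit circle. Then, jointly in law for all $v$ with $v/F$ bounded,
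\[
\int v\dd M=c_\alpha\sum_{k\ge1}\theta_k\Gamma_k^{-1/\alpha}(v/F)(\xi_k).
\]
Replacing the $\theta_k$ by standard complex Gaussian variables only changes $c_\alpha$.
\item[(F2)] For countably many $v_j\in L^\alpha(\mu)$, the variable $S=\sup_j|\Ree\int v_j\dd M|$ is either almost surely infinite or satisfies $\|S\|_*<\infty$. Omitting $\Ree$ changes $\|S\|_*$ by a bounded factor. Moreover $\|S\|_*\gtrsim\|\sup_j|v_j|\,\|_{L^\alpha(\mu)}$, as one sees by symmetry from the first term of the series in (F1).
\item[(F3)] For vectors $y_k$ of a complex normed space and scalars $z_k$, one has $\E\|\sum\theta_kz_ky_k\|\le\sup|z_k|\,\E\|\sum\theta_ky_k\|$ (contraction principle). All moments of $\|\sum\theta_ky_k\|$ are equivalent (Kahane's inequalities), and the same is true of Gaussian sums.
\end{itemize}

\begin{defi}
Let $0<\alpha\le2$ and let $\nu$ be a finite measure on $\R^d$. Put $\rho_\nu(t):=(\int|e^{it\cdot\xi}-1|^\alpha\dd\nu)^{1/\alpha}$. Let $\eps_n(\nu,T)$ be the infimum of the $\eps>0$ such that $K_T$ is covered by at most $2^{2^n}$ balls $\{t:\rho_\nu(t-t_j)\le\eps\}$ with centres $t_j\in K_T$. We set
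\[
\EE(\nu,T):=|\nu|^{1/\alpha}+\sum_{n\ge0}2^{n(1-1/\alpha)}\eps_n(\nu,T).
\]
For $x\ge1$, we let $\ell_\alpha(x)$ be $1$ if $\alpha<1$, $1+\log x$ if $\alpha=1$, and $x^{1-1/\alpha}$ if $\alpha>1$.
\end{defi}

The quantity $\EE$ is the discrete form of the entropy integrals of \cite{MP,T90}. Since $\eps_n\le2|\nu|^{1/\alpha}$, it is equivalent to $|\nu|^{1/\alpha}$ when $\alpha<1$. When $\alpha=2$, the Dudley--Fernique theorem (\cite{F}, \cite[Chapter 13]{LT}) states that
\begin{equation}\label{DF}
\E\|\Ree Z_g\|_T\asymp\EE(|g|^2\mu,T).
\end{equation}

\begin{rem}\label{vol}
Coverings and volumes are related in two ways.
\begin{itemize}
\item[(a)] If $m$ balls of radius $\eps$ centred in $K_T$ cover $K_T$, then $|\{t\in K_{2T}:\rho_\nu(t)\le\eps\}|\ge|K_T|/m$.
\item[(b)] If $U\subset K_{2T}$ and $|U|>0$, then $K_T$ is covered by at most $3^d|K_T|/|U|$ sets $t_j+U-U$ with $t_j\in K_T$. Indeed, take a maximal family of disjoint translates $t_j+U\subset K_{3T}$.
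\end{itemize}
\end{rem}

The next two statements are proved in Appendix~\ref{appA}. The second is due to Marcus and Pisier \cite{MP}.

\begin{lemme}\label{elem}
Let $0<\alpha\le2$.
\begin{itemize}
\item[(i)] $\EE(\nu,T)$ is non-decreasing in $\nu$, and $\EE(\lambda^\alpha\nu,T)=\lambda\EE(\nu,T)$ for $\lambda>0$. Also $\EE(\nu+\nu',T)\lesssim\EE(\nu,T)+\EE(\nu',T)$, and $\EE(\nu,kT)\le c(k)\EE(\nu,T)$ for $k\in\N$.
\item[(ii)] If $|\nu|\le\sigma^\alpha$ and $\int\|\xi\|^\kappa\dd\nu\le\sigma^\alpha R^\kappa$ for some $\kappa\in(0,\alpha]$, then $\EE(\nu,T)\le c(\kappa)\,\sigma\,\ell_\alpha(\log_2(2+RT))$.
\item[(iii)] If $x\ge1$ and $K_T$ contains at least $2^x$ points at mutual $\rho_\nu$-distance at least $\eps$, then $\EE(\nu,T)\gtrsim\eps\,\ell_\alpha(x)$.
\end{itemize}
\end{lemme}

\begin{propo}\label{lower}
For all $g\in L^\alpha(\mu)$ and $T>0$, one has $\big\|\,\|Z_g\|_T\big\|_*\gtrsim\EE(|g|^\alpha\mu,T)$.
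\end{propo}

For $I\subset\{1,\dots,d\}$ and $\delta\in(0,\infty)^d$, we introduce the frequency region
\[
C(I,\delta):=\{\xi:\ \delta_l|\xi_l|>1\text{ for }l\in I,\ \ \delta_l|\xi_l|\le1\text{ for }l\notin I\}.
\]
The main result of this section is the following inequality. Its point is that nothing is lost as $\PP$ grows, although the entropy is computed for each $p$ separately.

\begin{propo}\label{max}
Fix $I$, a Borel function $u$, and a finite set $\PP$. For $p\in\PP$, let $T_p>0$ and $g_p=c_p\,u\,\one_{C(I,\delta^p)}\in L^\alpha(\mu)$, where $c_p>0$ and $\delta^p\in(0,\infty)^d$. Then
\[
\Big\|\max_{p\in\PP}\|Z_{g_p}\|_{T_p}\Big\|_*\lesssim\Big\|\max_{p\in\PP}|g_p|\Big\|_{L^\alpha(\mu)}+\max_{p\in\PP}\EE(|g_p|^\alpha\mu,T_p).
\]
\end{propo}

Its proof relies on two lemmas, which are established in Appendix~\ref{appB}.

\begin{lemme}\label{brackets}
In the setting of Proposition~\ref{max}, assume that $c_p\in2^{\Z}$ for all $p$ and that $\int\max_p|g_p|^\alpha\dd\mu=1$. Then, for each $\eta\in(0,1]$, the set $\PP$ can be partitioned into at most $c\eta^{-d-1}$ classes $P$ such that $\int\max_{p,p'\in P}|g_p-g_{p'}|^\alpha\dd\mu\le\eta$.
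\end{lemme}

For a complex sequence $x\in\ell^2$ and $\lambda>0$, put $\varphi_\lambda(x):=\sum_k\min(1,|x_k|^2/\lambda^2)$. By Minkowski's inequality, $\sqrt{\varphi_\lambda}$ is subadditive. The second lemma is a version of Talagrand's bound for Bernoulli processes \cite{T14}.

\begin{lemme}\label{chain}
Let $\Lambda\ge1$. Let $(x(\tau))_{\tau\in\mathcal T}$ be a finite family in $\ell^2$ with $\|x(\tau)\|_\infty\le1$ and $\|x(\tau)\|_2^2\le\Lambda$. Let $(\mathcal A_n)_{n\ge1}$ be successively finer partitions of $\mathcal T$ with $\log\operatorname{card}\mathcal A_n\le\Lambda2^n$, and let $\lambda_n:\mathcal T\to(0,\infty)$ be constant on the cells of $\mathcal A_n$. Assume that $\varphi_{\lambda_n(\tau)}(x(\tau)-x(\tau'))\le\Lambda2^n$ whenever $\tau$ and $\tau'$ lie in the same cell of $\mathcal A_n$. Then
\[
\E\max_\tau\Big|\sum_k\theta_kx_k(\tau)\Big|\lesssim\Lambda\Big(1+\max_\tau\sum_{n\ge1}2^n\lambda_n(\tau)\Big).
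\]
\end{lemme}

\begin{proof}[Proof of Proposition~\ref{max}]
\underline{Step 1: reductions.} Rounding each $c_p$ up to a power of $2$ changes both sides by a factor of at most $2$. After rescaling $u$, we may assume that $F:=\max_p|g_p|$ satisfies $\int F^\alpha\dd\mu=1$. By monotone convergence, it suffices to bound the maximum over a finite set $\mathcal T$ of pairs $(p,t)$ with $t\in K_{T_p}$. We use (F1) and write
\[
x[v]:=\big(k^{-1/\alpha}(v/F)(\xi_k)\big)_{k\ge1},\qquad \chi_t(\xi):=e^{it\cdot\xi},\qquad x(p,t):=x[g_p\chi_t].
\]
Since $\pr(\Gamma_k<k/y)\le(k/y)^k/k!\le(e/y)^k$, we have $\|\sup_k(k/\Gamma_k)^{1/\alpha}\|_*<\infty$. By the contraction principle and Jensen's inequality, it is therefore enough to show that
\begin{equation}\label{goal}
\E\max_{(p,t)\in\mathcal T}\Big|\sum_k\theta_kx_k(p,t)\Big|\lesssim1+\max_p\EE(|g_p|^\alpha\mu,T_p).
\end{equation}
From $\int_0^\infty\min(1,s^{-2/\alpha}y^2)\dd s=\frac2{2-\alpha}|y|^\alpha$ we get
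\begin{equation}\label{mean}
\E\,\varphi_\lambda(x[v])\le\frac{2}{2-\alpha}\,\lambda^{-\alpha}\int|v|^\alpha\dd\mu .
\end{equation}

\underline{Step 2: a deterministic partition of $\PP$.} Fix $n\ge1$. Let $\bar\eps_n(p)$ be the smallest multiple of $2^{-n}$ which is strictly larger than $\eps_n(|g_p|^\alpha\mu,T_p)$. It is at least $2^{-n}$ and takes at most $2^{n+1}+1$ values. Put $\lambda_n(p):=2^{-n/\alpha}\bar\eps_n(p)$.

Take the partition given by Lemma~\ref{brackets} with $\eta=2^{-n\alpha}$, and split its classes according to the value of $\bar\eps_n$. The resulting partition $\Pi_n$ has at most $2^{cn}$ classes. In each $P\in\Pi_n$ choose an element whose $T_p$ is largest, and denote its data by $g_P$, $T_P$, $\bar\eps_P$ and $\lambda_P$. The function $b_P:=\max_{p\in P}|g_p-g_P|$ satisfies $\int b_P^\alpha\dd\mu\le\bar\eps_P^{\,\alpha}$. By Remark~\ref{vol}(a), the set
\[
U_P:=\Big\{t\in K_{2T_P}:\int|g_P(\chi_t-1)|^\alpha\dd\mu\le\bar\eps_P^{\,\alpha}\Big\}
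\]
satisfies $|U_P|\ge2^{-2^n}|K_{T_P}|$.

\underline{Step 3: one random variable controls all the classes.} For $P\in\Pi_n$, let
\[
V_{n,P}:=\varphi_{\lambda_P}(x[b_P])+\frac1{|U_P|}\int_{U_P}\varphi_{\lambda_P}\big(x[g_P(\chi_t-1)]\big)\dd t .
\]
This is a sum over $k$ of independent variables with values in $[0,2]$. By \eqref{mean}, its mean is at most $c2^n$. As $e^{y/2}\le1+y$ on $[0,2]$, it follows that $\E\exp(V_{n,P}/2)\le\exp(c2^n)$. Hence $V:=\sup_{n\ge1}\max_{P\in\Pi_n}2^{-n}V_{n,P}$ satisfies
\[
\pr(V>y)\le\sum_{n\ge1}2^{cn}\exp\big((c-y/2)2^n\big),
\]
and so $\E V\lesssim1$.

\underline{Step 4: a random partition of $\mathcal T$.} Fix the $\xi_k$, with $V<\infty$, and let $P\in\Pi_n$. Consider the function
\[
(s,t)\longmapsto\varphi_{\lambda_P}\big(x[g_P(\chi_t-\chi_s)]\big)^{1/2}.
\]
It is a pseudo-distance, and it is invariant under translations. By Markov's inequality, the set $U$ of points of $U_P$ within distance $(2V2^n)^{1/2}$ of the origin has measure at least $|U_P|/2$. By Remark~\ref{vol}(b), $K_{T_P}$ can be partitioned into at most $2\cdot3^d2^{2^n}$ pieces of diameter at most $4(2V2^n)^{1/2}$. If $p,p'\in P$ and $t,t'$ lie in the same piece, then, because $|g_p-g_P|\le b_P$ and $|g_{p'}-g_P|\le b_P$,
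\[
\varphi_{\lambda_P}\big(x(p,t)-x(p',t')\big)^{1/2}\le2(V2^n)^{1/2}+4(2V2^n)^{1/2}\le8(V2^n)^{1/2}.
\]
Since $K_{T_p}\subset K_{T_P}$ for $p\in P$, these pieces induce a partition of $\mathcal T$ into at most $\exp(c2^n)$ cells. Let $\mathcal A_n$ be the common refinement of the partitions obtained at levels $1,\dots,n$.

We have $\|x(p,t)\|_\infty\le1$ and $\|x(p,t)\|_2^2\le\sum_kk^{-2/\alpha}$. Thus Lemma~\ref{chain} applies, conditionally on the $\xi_k$, with $\Lambda=c+64V$. Moreover
\[
\sum_{n\ge1}2^n\lambda_n(p)\le\EE(|g_p|^\alpha\mu,T_p)+\sum_{n\ge1}2^{-n/\alpha}.
\]
Taking the expectation over the $\xi_k$ gives \eqref{goal}.
\end{proof}

\section{Generalized directional increments}\label{s3}

Put $\mathbf\Delta_hG(t):=G(t+h)-G(t)$. For $A\subset\{1,\dots,d\}$, let $h^A$ be the vector obtained from $h$ by setting the coordinates outside $A$ equal to zero. Fix non-empty sets $A_1,\dots,A_q\subset\{1,\dots,d\}$, and define
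\[
D_h:=\mathbf\Delta_{h^{A_1}}\circ\dots\circ\mathbf\Delta_{h^{A_q}},\qquad
s_h(\xi):=\prod_{r=1}^q\big(e^{ih^{A_r}\cdot\xi}-1\big),\qquad
m_\delta(\xi):=\prod_{r=1}^q\min\Big(1,\max_{l\in A_r}\delta_l|\xi_l|\Big).
\]
Then $D_hX=\Ree Z_{s_h}$. Singletons $A_r$ give the mixed differences $\Delta_h^B$, and the choice $A_r=\{1,\dots,d\}$ gives $\mathbf\Delta_h^q$. When $\mu$ is finite we also allow $q=0$; then $s_h=m_\delta=1$, and $D_hX$ stands for the stationary field $\Ree Z_1$.

A \emph{scale} is a pair $p=(\delta,T)$ with $T>0$ and $\delta\in(0,T]^d$. We set
\[
\osc(p):=\sup\big\{\|D_hX\|_T:\ |h_l|\le\delta_l\text{ for all }l\big\}.
\]
Suitable families of scales describe uniform moduli of continuity ($T$ fixed), local moduli ($\delta_l=T\to0$), and growth at infinity ($T\to\infty$). Here is our main result.

\begin{thm}\label{main}
Let $0<\alpha<2$ and let $\mu$ be any spectral measure. Let $\PP$ be any set of scales and $w:\PP\to(0,\infty)$ any function. Set
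\[
S:=\sup_{p\in\PP}\frac{\osc(p)}{w(p)},\qquad
\mathcal J:=\bigg(\int\sup_{p=(\delta,T)\in\PP}\Big(\frac{m_\delta}{w(p)}\Big)^\alpha\dd\mu\bigg)^{1/\alpha},\qquad
\mathcal H:=\sup_{p=(\delta,T)\in\PP}\frac{\EE(m_\delta^\alpha\mu,T)}{w(p)}.
\]
Then $\|S\|_*\asymp\mathcal J+\mathcal H$, with constants depending only on $\alpha$, $d$ and $q$. If $\mathcal J$ and $\mathcal H$ are both finite, then $S<\infty$ almost surely. Otherwise $S=\infty$ almost surely.
\end{thm}

To state the explicit form of the criterion, fix $B\in\Z_+^d\setminus\{0\}$ and $T>0$, and take $D_h=\Delta_h^B$. Let
\[
L:=\{l:b_l\ge a_l\},\qquad L_0:=\{l:b_l=a_l\}.
\]
We call the directions in $L_0$ critical. For $N=(n_1,\dots,n_d)\in\N^d$, put $\delta(N):=(2^{1-n_l}T)_{l\le d}$ and $n^*:=\max_{l\in L}n_l$, with $n^*=1$ if $L$ is empty. Functions on $\N^L$ are also regarded as functions on $\N^d$.

\begin{thm}\label{explicit}
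Let $0<\alpha\le2$ and $f\in\FF$. Let $\phi:\N^L\to[1,\infty)$ be non-decreasing in each variable, and set
\[
w(N):=\phi(N)\prod_{l=1}^d2^{-n_l\min(a_l,b_l)},\qquad S:=\sup_{N\in\N^d}\frac{\osc(\delta(N),T)}{w(N)}.
\]
Consider the two conditions
\begin{gather}
\sum_{N\in\N^L}\phi(N)^{-\alpha}<\infty,\label{condJ}\\
\inf_{N\in\N^L}\frac{\phi(N)}{\ell_\alpha(n^*)\prod_{l\in L_0}n_l^{1/\alpha}}>0,\label{condH}
\end{gather}
the first of which is omitted when $\alpha=2$.
\begin{itemize}
\item[(i)] If they hold, then $S<\infty$ almost surely.
\item[(ii)] If one of them fails, and $|f|\ge cf_0$ outside a bounded set for some $c>0$, then $S=\infty$ almost surely.
\end{itemize}
\end{thm}

\begin{rem}
Let $\alpha<2$. By monotonicity, \eqref{condJ} implies $\phi(N)\gtrsim\prod_{l\in L}n_l^{1/\alpha}$. Hence \eqref{condH} follows from \eqref{condJ} when $\alpha<1$ or $L_0=\emptyset$. In particular, the harmonizable fractional stable motion has the uniform modulus $2^{-nH}\phi(n)$ at step $2^{-n}$ if and only if $\sum_n\phi(n)^{-\alpha}<\infty$. This refines the result of \cite{AX} to an integral test. On the other hand, if $1<\alpha<2$, $d=1$ and $b_1=a_1$, then $\phi(n)=n^\gamma$ with $1/\alpha<\gamma<1$ satisfies \eqref{condJ} but not \eqref{condH}. So neither condition of Theorem~\ref{main} can be dropped.
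\end{rem}

\begin{coro}\label{cor1}
Let $0<\alpha\le2$ and $\gamma_l\ge0$ for $l\in L$. The estimate \eqref{powers} holds almost surely for every $f\in\FF$ if and only if both of the following hold:
\begin{itemize}
\item for all $l\in L$, one has $\gamma_l>1/\alpha$ (when $\alpha=2$, $\gamma_l\ge1/2$);
\item for all $l\in L_0$, one has $\gamma_l\ge1$.
\end{itemize}
Otherwise it fails almost surely for the admissible function $f_0$.
\end{coro}

Taking $B=\mathbf e_l$ shows that the field associated with any $f\in\FF$ has a continuous version.

The second main estimate of \cite[Section 3]{AB} concerns $\mathbf\Delta_h^n$. It requires $n\ge1-d+\sum_l\lceil a_l\rceil$, and its logarithmic exponent is $1/\alpha+\lfloor\alpha\rfloor/2+\epsilon$, increased by $1$ when $a_l$ is an integer. Its optimal form is as follows.

\begin{coro}\label{cor2}
Let $0<\alpha<2$, let $n\ge\max_la_l$ be an integer, and let $\gamma_1,\dots,\gamma_d\ge0$. The estimate
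\[
\sup_{h\in K_T\setminus\{0\}}\frac{\|\mathbf\Delta_h^nX\|_T}{\sum_{l=1}^d|h_l|^{a_l}\big(\log(3+|h_l|^{-1})\big)^{\gamma_l}}<\infty
\]
holds almost surely for every $f\in\FF$ if and only if $\gamma_l>1/\alpha$ for all $l$, and $\gamma_l\ge1$ whenever $a_l=n$.
\end{coro}

We prove these results in the order in which they were stated.

\begin{proof}[Proof of Theorem~\ref{main}]
There is a countable subset of $\PP$ which gives the same $S$, $\mathcal J$ and $\mathcal H$. For $S$, this is because only countably many pairs $(h,t)$ are involved. For $\mathcal J$, it follows from the continuity of $m_\delta$ and Lindel\"of's property. The last two assertions of the theorem thus follow from the first one and (F2). By monotone convergence we may assume that $\PP$ is finite. By (F2) we may replace $D_hX$ by $Z_{s_h}$.

\underline{Part I: the upper bound.} Restrict $\mu$ to $\{1/R\le\|\xi\|\le R\}$. This does not increase $\mathcal J$ or $\mathcal H$, and each $Z_{s_h}(t)$ is recovered in probability as $R\to\infty$. By Fatou's lemma, we may therefore assume that $\mu$ is finite and compactly supported. For bounded $g$, expanding $e^{it\cdot\xi}$ in a power series then gives a smooth version of $Z_g$, with $\partial_lZ_g=Z_{i\xi_lg}$.

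Let $p=(\delta,T)$ and $|h_l|\le\delta_l$ for all $l$. Write $Z_{s_h}=\sum_ID_hZ_{\one_{C(I,\delta)}}$. In the term indexed by $I$, we estimate the factors of $D_h$ one after the other, using
\[
\|\mathbf\Delta_{h^{A_r}}G\|_{T'}\le
\begin{cases}
2\|G\|_{T'+T}&\text{if }A_r\cap I\ne\emptyset,\\
\sum_{l\in A_r}\delta_l\|\partial_lG\|_{T'+T}&\text{if }A_r\cap I=\emptyset.
\end{cases}
\]
This yields
\begin{equation}\label{dom}
\osc(p)\le2^q\sum_{I,(l_r)}\|Z_{g}\|_{(q+1)T},\qquad g=g_{I,(l_r),\delta}:=\one_{C(I,\delta)}\prod_{r:\,A_r\cap I=\emptyset}\delta_{l_r}\xi_{l_r},
\end{equation}
where each $l_r$ ranges over $A_r$. The sum has at most $2^dd^q$ terms, and $|g|\le m_\delta$ in each of them.

For fixed $I$ and $(l_r)$, the functions $g/w(p)$, $p\in\PP$, have the form required in Proposition~\ref{max}. That proposition and Lemma~\ref{elem}(i) give $\|S\|_*\lesssim\mathcal J+\mathcal H$.

\underline{Part II: the lower bound.} Let $\operatorname{Av}_h$ denote the average over the box $\prod_l[-\delta_l,\delta_l]$. We claim that
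\begin{equation}\label{avg}
\sup_{|h_l|\le\delta_l}|s_h(\xi)|\lesssim m_\delta(\xi)\lesssim\operatorname{Av}_h|s_h(\xi)|.
\end{equation}
The first inequality is clear. For the second, fix $r$ and let $l\in A_r$ maximize $y:=\delta_l|\xi_l|$; we may assume $y>0$. When only $h_l$ varies, $h^{A_r}\cdot\xi$ is uniformly distributed on an interval of length $2y$. Hence, for $0<\eta\le1$, the inequality $|e^{ih^{A_r}\cdot\xi}-1|\le\eta\min(1,y)$ holds on a proportion at most $c\eta$ of the box. With $\eta=1/(2cq)$, all $q$ of these inequalities fail on half of the box, which proves \eqref{avg}.

Taking $t=0$ and using \eqref{avg} and (F2), we obtain $\|S\|_*\gtrsim\mathcal J$.

Next fix $p=(\delta,T)$ such that $m_\delta^\alpha\mu\neq0$, and a finite set $K'$ of rational points of $K_T$. Use (F1) with $F$ proportional to $m_\delta$. Let $\E_\theta$ denote expectation over the $\theta_k$ only, and put
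\[
\mathcal N(v):=\E_\theta\max_{t\in K'}\Big|c_\alpha\sum_k\theta_k\Gamma_k^{-1/\alpha}(v/F)(\xi_k)e^{it\cdot\xi_k}\Big|.
\]
By (F3), $\mathcal N$ is a seminorm which is a non-decreasing function of $|v|$. Also $\mathcal N(s_h)$ is continuous in $h$, because $\sum_k\Gamma_k^{-2/\alpha}<\infty$. By \eqref{avg}, convexity and Kahane's inequalities,
\[
\mathcal N(m_\delta)\lesssim\mathcal N(\operatorname{Av}_h|s_h|)\le\operatorname{Av}_h\mathcal N(s_h)\lesssim\big(\E_\theta\osc(p)^{\alpha/2}\big)^{2/\alpha}.
\]
Raise this to the power $\alpha/2$, take expectations, and use Jensen's inequality on the left. Letting $K'$ increase, we get $\big\|\,\|Z_{m_\delta}\|_T\big\|_*\lesssim\|\osc(p)\|_*\le w(p)\|S\|_*$. Proposition~\ref{lower} now gives $\mathcal H\lesssim\|S\|_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
A dilation only changes the constants in the hypotheses, so we take $T=1$. Constants may now depend on $f$, $B$ and the exponents. Write $\delta=\delta(N)$, $c_l:=\min(a_l,b_l)$ and $\dd\mu_0:=f_0^\alpha\dd\xi$.

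Let $Q_1:=[-1,1]$, and $Q_j:=\{x:2^{j-2}<|x|\le2^{j-1}\}$ for $j\ge2$. For $J\in\N^d$, the block $Q_J:=\prod_lQ_{j_l}$ satisfies $\mu_0(Q_J)\asymp\prod_l2^{-\alpha a_lj_l}$. On this block $m_\delta\le\prod_l2^{-b_l(n_l-j_l)^+}$. The reverse inequality holds, up to a constant, on the part where all $|\xi_l|>1/2$, and this part carries a fixed proportion of the mass. Set
\[
\beta_l(n,j):=2^{c_ln-a_lj-b_l(n-j)^+}.
\]
If $l\in L$, then $\beta_l(n,j)=2^{-a_l(j-n)}$ for $j\ge n$, and $\beta_l(n,j)=2^{-(b_l-a_l)(n-j)}$ for $j\le n$. If $l\notin L$, then $\beta_l(n,j)\le2^{-(a_l-b_l)j}$, with equality for $j\le n$.

\underline{Step 1: the integral $\mathcal J$ for $\mu_0$.} By the above,
\[
\mathcal J^\alpha\asymp\sum_{J\in\N^d}\ \sup_{N\in\N^d}\ \phi(N)^{-\alpha}\prod_{l=1}^d\beta_l(n_l,j_l)^\alpha .
\]
The choice $N=J$ shows that this is $\gtrsim\sum_{\N^L}\phi^{-\alpha}$. Conversely, for $l\in L$, replacing $n_l$ by $\min(n_l,j_l)$ does not decrease the expression under the supremum. So the supremum is at most
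\[
\prod_{l\notin L}2^{-\alpha(a_l-b_l)j_l}\sum_{N\in\N^L,\ n_l\le j_l}\phi(N)^{-\alpha}\prod_{l\in L}2^{-\alpha a_l(j_l-n_l)}.
\]
Summing over $J$ gives $\mathcal J^\alpha\asymp\sum_{\N^L}\phi^{-\alpha}$.

\underline{Step 2: the entropy for $\mu_0$.} Let $\nu_N:=m_\delta^\alpha\mu_0$, and let $\nu_N'$ be its restriction to the blocks with $j_l\le n_l$ for all $l$. We claim that
\begin{equation}\label{ent}
\EE(\nu_N,1)\asymp\EE(\nu'_N,1)\asymp\sigma_N\,\ell_\alpha(n^*),\qquad\text{where }\ \sigma_N:=\prod_{l=1}^d2^{-c_ln_l}\prod_{l\in L_0}n_l^{1/\alpha}.
\end{equation}
The measure $\nu_N$ is a product, and its $l$-th factor gives $Q_j$ a mass $\asymp2^{-\alpha c_ln_l}\beta_l(n_l,j)^\alpha$. Hence $|\nu_N|\asymp|\nu_N'|\asymp\sigma_N^\alpha$. For a small fixed $\kappa>0$, the sum $\sum_j2^{\kappa j}\beta_l(n_l,j)^\alpha$ is $\lesssim2^{\kappa n_l}$ if $l\in L$, and is bounded if $l\notin L$. Thus $\int\|\xi\|^\kappa\dd\nu_N\lesssim\sigma_N^\alpha2^{\kappa n^*}$, and Lemma~\ref{elem}(ii) gives the upper bound in \eqref{ent}.

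For the lower bound we may assume $n^*\ge2$. Choose $l\in L$ with $n_l=n^*$. The blocks with $n^*/2<j_l\le n^*$ carry a fixed proportion of $\nu_N'$. On each of them, the density of the $l$-th factor varies by a bounded ratio. Moreover, the average of $|e^{i\tau x}-1|^\alpha$ over $x\in Q_j$ is bounded below when $2^j|\tau|\ge1$. Therefore $\rho_{\nu'_N}(\tau\mathbf e_l)\gtrsim\sigma_N$ whenever $|\tau|\ge2^{-n^*/2}$. Lemma~\ref{elem}(iii), applied to the multiples of $2^{-n^*/2}\mathbf e_l$, completes the proof of \eqref{ent}.

\underline{Step 3: conclusion when $\alpha<2$.} Let $\mu_1$ be any spectral measure with bounded support. On that support, since $B\neq0$,
\[
m_\delta(\xi)\lesssim\|\xi\|\prod_l2^{-b_ln_l}\le\|\xi\|\min(w(N),\sigma_N).
\]
By Lemma~\ref{elem}(ii), both $\mathcal J$ and $\mathcal H$ are finite for $\mu_1$. By Steps 1 and 2, they are finite for $\mu_0$ exactly when \eqref{condJ} and \eqref{condH} hold.

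For $f\in\FF$ we have $\mu\le c\mu_0+\mu_1$, for some such $\mu_1$. Under the hypothesis of (ii) we have $\mu_0\le c\mu+\mu_1$, for another one. Lemma~\ref{elem}(i) and Theorem~\ref{main} now give both assertions.

\underline{Step 4: the case $\alpha=2$.} Suppose that $f$ is as in (ii) and that $\pr(S<\infty)>0$. As $S$ is the supremum of a Gaussian family, $\E S<\infty$. By \eqref{DF}, $\EE(|s_\delta|^2\mu,1)\lesssim w(N)$. We have $|s_\delta|\asymp m_\delta$ on the support of $\nu_N'$. So the comparison of Step 3 gives $\EE(\nu_N',1)\lesssim w(N)$, and \eqref{condH} follows from \eqref{ent}.

Conversely, assume \eqref{condH}. Let $B'$ have coordinates $b_l'=b_l$ for $l\notin L$ and $b_l'=0$ for $l\in L$. By Kolmogorov's criterion, $\partial^{B'}X$ exists and is continuous. Its increments are those of a field of the same class, with exponents $a_l-b_l'$. The mean value theorem then proves (i) when $L$ is empty. Otherwise it reduces (i) to the case $B'=0$, with $t$ in a larger fixed cube.

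In that case the oscillation depends only on $N\in\N^L$. By \eqref{dom}, \eqref{DF}, \eqref{ent} and Step 3, its mean is $\lesssim\sigma_N\sqrt{n^*}$. Each increment involved has variance $\lesssim\sigma_N^2$. By Gaussian concentration, for a large constant $C$, the oscillation exceeds $C\sigma_N\sqrt{n^*}$ with probability at most $e^{-n^*}$. This is summable over $\N^L$, and the Borel--Cantelli lemma gives (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
For $a>0$, the function $x\mapsto x^a(\log(3+1/x))^\gamma$ is equivalent on $(0,T]$ to a non-decreasing doubling function. Hence \eqref{powers} is equivalent to $S<\infty$ in Theorem~\ref{explicit}, with $\phi(N)=\prod_{l\in L}n_l^{\gamma_l}$.

Condition \eqref{condJ} means that $\gamma_l>1/\alpha$ for all $l\in L$. When $\alpha\le1$, this implies both \eqref{condH} and $\gamma_l\ge1$. When $\alpha>1$, condition \eqref{condH} means that $\gamma_l\ge1-1/\alpha$ on $L\setminus L_0$ and $\gamma_l\ge1$ on $L_0$. The corollary follows, since $1-1/\alpha\le1/\alpha$.
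\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Necessity follows from Corollary~\ref{cor1}, by taking $h$ on a coordinate axis. For sufficiency, put
\[
m^l_\delta:=\min(1,\delta_l|\xi_l|)^n,\qquad w_l(\delta):=\delta_l^{a_l}\big(\log(3+1/\delta_l)\big)^{\gamma_l},\qquad\delta\in(0,T]^d.
\]
By Corollary~\ref{cor1} with $B=n\mathbf e_l$, and by Theorem~\ref{main}, $\mathcal J$ and $\mathcal H$ are finite for the pair $(m^l_\delta,w_l)$. The operator $\mathbf\Delta_h^n$ has $m_\delta=\max_lm_\delta^l$. By Lemma~\ref{elem}(i), $\mathcal J$ and $\mathcal H$ are finite for the pair $(m_\delta,\sum_lw_l)$. It remains to apply Theorem~\ref{main} and to let each $\delta_l$ tend to $|h_l|$.
\end{proof}

\section{Behaviour at infinity}\label{s4}

Let $f\in\FF$, and let $b\in\Z_+^d\setminus\{0\}$ satisfy $b_l<a_l$ for all $l$. The derivative in probability $\partial^bX=\Ree Z_{(i\xi)^b}$ is a stationary field. For admissible $f$ it is a version of the pathwise derivative constructed in \cite{AB}. It is shown in \cite[Section 4]{AB} that $\|\partial^bX\|_T=O(\sqrt{\log T})$ when $1\le\alpha<2$, and that $X$ is dominated by $\|t\|^{a'}$ times a power of $\log\|t\|$. The exact rates are as follows.

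\begin{thm}\label{infty}
Let $0<\alpha<2$ and $f\in\FF$.
\begin{itemize}
\item[(i)] Let $\phi:\N\to[1,\infty)$ be non-decreasing. If $\sum_n\phi(n)^{-\alpha}<\infty$, then almost surely
\[
\sup_{n\ge1}\frac{\|X\|_{2^n}}{2^{na'}\phi(n)}<\infty .
\]
If the series diverges, and $|f(\xi)|\ge c\|\xi\|^{-a'-d/\alpha}$ near the origin for some $c>0$, then this supremum is almost surely infinite.
\item[(ii)] Let $b$ be as above, and assume that $f$ is not almost everywhere zero. For any function $w:[3,\infty)\to(0,\infty)$, the supremum $\sup_{T\ge3}\|\partial^bX\|_T/w(T)$ is almost surely finite if $\inf_{T\ge3}w(T)/\ell_\alpha(\log T)>0$. Otherwise it is almost surely infinite.
\end{itemize}
\end{thm}

\begin{proof}
\underline{Part I: proof of (i).} Take $D_h=\mathbf\Delta_h$ and the scales $p_n$ given by $\delta_1=\dots=\delta_d=T=2^n$. Then $m_\delta\asymp\min(1,T\|\xi\|)$ and
\[
\|X\|_{2^n}\le\osc(p_n)\le2\|X\|_{2^{n+1}}.
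\]
For $0\le\kappa<\alpha\min(a',a_1,\dots,a_d)$, Definition~\ref{class} gives
\[
\int m_\delta^\alpha\,(T\|\xi\|)^\kappa\dd\mu\lesssim T^{\alpha a'}\int_0^\infty\min(1,y)^\alpha y^{\kappa-\alpha a'-1}\dd y+T^\kappa\lesssim T^{\alpha a'}.
\]
Let $w(p_n)=2^{na'}\phi(n)$. Bounding the supremum in $\mathcal J$ by a sum and taking $\kappa=0$, we get $\mathcal J^\alpha\lesssim\sum_n\phi(n)^{-\alpha}$. Lemma~\ref{elem}(ii), with $\kappa>0$ and $R=1/T$, gives $\EE(m_\delta^\alpha\mu,T)\lesssim T^{a'}$. Hence $\mathcal H<\infty$, and Theorem~\ref{main} yields the first assertion.

For the second assertion, let $w(p_n)=2^{na'}\phi(n+1)$. For large $n$, the shell $2^{-n}\le\|\xi\|<2^{1-n}$ has $\mu$-measure $\gtrsim2^{n\alpha a'}$, and the function $m_\delta$ of the scale $p_n$ is bounded below on it. The shells are disjoint, so $\mathcal J=\infty$, and Theorem~\ref{main} applies again.

\underline{Part II: proof of (ii).} The measure $\nu:=|\xi^b|^\alpha\mu$ is finite and non-zero, and it has a finite moment of some positive order. By Lemma~\ref{elem}(ii), $\EE(\nu,T)\lesssim\ell_\alpha(\log T)$. Since $\nu$ is absolutely continuous, the Riemann--Lebesgue lemma gives
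\[
\rho_\nu(t)^\alpha\ge2^{\alpha-2}\int|e^{it\cdot\xi}-1|^2\dd\nu\longrightarrow2^{\alpha-1}|\nu|\qquad\text{as }\|t\|\to\infty .
\]
Applying Lemma~\ref{elem}(iii) to the multiples of a long fixed vector, we conclude that $\EE(\nu,T)\asymp\ell_\alpha(\log T)$ for $T\ge3$. Now use Theorem~\ref{main} with $q=0$ and spectral measure $\nu$. Here $\mathcal J=|\nu|^{1/\alpha}/\inf w\le\mathcal H$, so only the finiteness of $\mathcal H$ matters.
\end{proof}

\appendix

\section{Proofs of Lemma~\ref{elem} and Proposition~\ref{lower}}\label{appA}

\begin{proof}[Proof of Lemma~\ref{elem}]
We use the inequality $\rho_\nu(s+t)\lesssim\rho_\nu(s)+\rho_\nu(t)$, and the equivalence $1+\sum_{2^n<x}2^{n(1-1/\alpha)}\asymp\ell_\alpha(x)$.

(i) Monotonicity and homogeneity are clear. Intersecting two coverings gives $\eps_{n+1}(\nu+\nu',T)\lesssim\eps_n(\nu,T)+\eps_n(\nu',T)$. Covering $K_{kT}$ by $k^d$ translates of $K_T$ gives $\eps_{n+n_0}(\nu,kT)\le\eps_n(\nu,T)$, where $n_0$ depends only on $k$ and $d$. The initial terms of the series are controlled by the total mass.

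(ii) Since $|e^{iy}-1|^\alpha\le2^\alpha\min(1,|y|^\kappa)$, we have $\rho_\nu(t)\le2\sigma\min(1,R\|t\|)^{\kappa/\alpha}$. A regular grid then gives $\eps_n\lesssim\sigma\min(1,RT2^{-2^n/d})^{\kappa/\alpha}$. Put $x=\log_2(2+RT)$. The terms with $2^n<2dx$ contribute $\lesssim\sigma\ell_\alpha(x)$. For the other terms $RT2^{-2^n/d}\le2^{-2^n/(2d)}$, so they contribute at most $c(\kappa)\sigma$.

(iii) We have $|\nu|^{1/\alpha}\ge\eps/2$. When $2^n<x$, two of the points must lie in the same ball of any covering by $2^{2^n}$ balls, so $\eps_n\gtrsim\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
We follow the argument of \cite{MP}. Let $\nu=|g|^\alpha\mu$, normalized so that $|\nu|=1$. Clearly $\|Z_g(0)\|_*\gtrsim1$. This settles the case $\alpha<1$, and it controls any fixed number of terms of $\EE(\nu,T)$.

Let $\alpha\ge1$, and use the Gaussian form of (F1) with $F=|g|$. Given the $\Gamma_k$ and the $\xi_k$, the field $\Ree Z_g$ is stationary and Gaussian. Its canonical distance is proportional to
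\[
\varrho(t):=\Big(\sum_k\Gamma_k^{-2/\alpha}|e^{it\cdot\xi_k}-1|^2\Big)^{1/2}.
\]
The Laplace functional of the Poisson process gives $\E\exp(-s\varrho(t)^2)=\exp(-c_1s^{\alpha/2}\rho_\nu(t)^\alpha)$, where $c_1=c_1(\alpha)>0$.

Fix an integer $n_0$, to be chosen below. Let $n\ge0$, $m=n+n_0$ and $\eps=\eps_m(\nu,T)/3$, and suppose that $\eps>0$. By Remark~\ref{vol}(b), the set $\{t\in K_{2T}:\rho_\nu(t)\le\eps\}$ has measure at most $3^d2^{-2^m}|K_T|$. Define $s$ and $\eta_n$ by $c_1s^{\alpha/2}\eps^\alpha=2^{m+1}$ and $s\eta_n^2=2^m$. Then $\eta_n\asymp2^{m(1/2-1/\alpha)}\eps$. When $\rho_\nu(t)>\eps$, Markov's inequality gives $\pr(\varrho(t)\le\eta_n)\le e^{-2^m}$. Consequently
\[
\E\,\big|\{t\in K_{2T}:\varrho(t)\le\eta_n\}\big|\le2\cdot3^d\,2^{-2^m}|K_T| .
\]
Choose $n_0=n_0(d)$ so that $\sum_{n\ge0}2\cdot3^d\,2^{2^n-2^{n+n_0}}\le1/2$. Then, with probability at least $1/2$, the measure on the left is smaller than $2^{-2^n}|K_T|$ for every such $n$. On this event, Remark~\ref{vol}(a) shows that the $n$-th entropy number of $K_T$ for $\varrho$ is at least $\eta_n$. By \eqref{DF}, the conditional mean of $\|Z_g\|_T$ is then
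\[
\gtrsim\sum_n2^{n/2}\eta_n\gtrsim\sum_{m\ge n_0}2^{m(1-1/\alpha)}\eps_m(\nu,T).
\]
The equivalence of Gaussian moments completes the proof.
\end{proof}

\section{Proofs of Lemmas~\ref{brackets} and \ref{chain}}\label{appB}

\begin{proof}[Proof of Lemma~\ref{brackets}]
Say that $p$ has level $k$ if $c_p=2^k$. Let $E_k$ be the union of the sets $C(I,\delta^p)$ over the $p$ of level $k$, and put $\mu_k:=2^{k\alpha}|u|^\alpha\one_{E_k}\mu$. Summing a geometric series at each point gives
\[
\sum_k|\mu_k|\le(1-2^{-\alpha})^{-1}\int\max_p|g_p|^\alpha\dd\mu\lesssim1 .
\]

First consider the levels with $|\mu_k|\le\eta/2$. Gather them into groups of total mass at most $\eta$, in such a way that every group except one has mass greater than $\eta/2$. There are at most $c/\eta$ groups. If the levels of $p$ and $p'$ are in the same group $G$, then $|g_p-g_{p'}|^\alpha\le|u|^\alpha\sum_{k\in G}2^{k\alpha}\one_{E_k}$. So each group defines a suitable class.

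There are at most $c/\eta$ other levels. Fix such a level $k$. For each $l$, use the quantiles of $|\xi_l|$ under $\mu_k$ to partition $[0,\infty)$ into at most $c/\eta$ intervals, each of which is a single point or has mass at most $\eta/d$. Classify the $p$ of level $k$ according to the intervals which contain $1/\delta_1^p,\dots,1/\delta_d^p$. This gives at most $(c/\eta)^d$ classes. Within one class, two sets $C(I,\delta^p)$ can differ only at points of $E_k$ where some $|\xi_l|$ lies in the corresponding interval, and that interval is not a single point. These points form a set of $\mu_k$-measure at most $\eta$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{chain}]
Since $\mathcal T$ is finite, we may assume that $\mathcal A_n$ consists of singletons for large $n$. Choose a representative in each cell. For $n\ge1$, let $\pi_n=\pi_n(\tau)$ be the vector of the representative of the cell of $\mathcal A_n$ containing $\tau$. Put $\pi_0=0$ and $\lambda_0=1$. Omitting $\tau$ from the notation, we have, for all $n\ge0$,
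\begin{equation}\label{links}
\varphi_{\lambda_n}(\pi_{n+1}-\pi_n)\le\Lambda2^n,\qquad\varphi_{\lambda_n}(x-\pi_n)\le\Lambda2^n .
\end{equation}
For each coordinate $k$, let $n(k)\in\Z_+\cup\{\infty\}$ be the first $n$ such that $|(\pi_{n+1}-\pi_n)_k|>\lambda_n$. Then $x=\sum_{n\ge0}y^n+z$, where
\[
y_k^n:=(\pi_{n+1}-\pi_n)_k\one_{\{n(k)>n\}},\qquad z_k:=(x-\pi_{n(k)})_k\one_{\{n(k)<\infty\}}.
\]

The vector $y^n$ depends only on the cell of $\mathcal A_{n+1}$ containing $\tau$. By \eqref{links}, $\|y^n\|_2^2\le\Lambda2^n\lambda_n^2$. By Hoeffding's inequality, the probability that $|\sum_k\theta_ky_k^n|>s\Lambda2^n\lambda_n$ for some $n$ and some $\tau$ is at most
\[
\sum_{n\ge0}4\exp\big(\Lambda2^{n+1}-s^2\Lambda2^n/4\big).
\]
Hence the $y^n$ contribute $\lesssim\Lambda\max_\tau\sum_{n\ge0}2^n\lambda_n$ to the expectation.

It remains to bound $\|z\|_1$. When $n(k)<\infty$, let $m(k)$ be the largest $m\le n(k)$ such that $|(x-\pi_m)_k|\le\lambda_m$. It exists because $\|x\|_\infty\le\lambda_0$. The increments between $m(k)$ and $n(k)$ are at most $\lambda_j$ in this coordinate, so $|z_k|\le2\sum_{j\ge m(k)}\lambda_j$. If $m(k)=m$, then either $n(k)=m$, in which case $|(\pi_{m+1}-\pi_m)_k|>\lambda_m$, or else $|(x-\pi_{m+1})_k|>\lambda_{m+1}$. By \eqref{links}, at most $3\Lambda2^m$ coordinates have $m(k)=m$. Therefore
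\[
\|z\|_1\le6\Lambda\sum_{m\ge0}2^m\sum_{j\ge m}\lambda_j\le12\Lambda\sum_{j\ge0}2^j\lambda_j ,
\]
which finishes the proof.
\end{proof}

\end{document}
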